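# Exact Fusion Rules and Non-Abelian Braiding in the Multi-Channel Kondo Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal field theory of the multi-channel Kondo effect rests on the hypothesis that an impurity acts on the spectrum by fusion. We show that, with an exponential cut-off, the Hamiltonian at the coupling which "completes the square" has exact eigenstates counted by the fusion rules. For this Hamiltonian we prove the fusion hypothesis for any compact simple group, any integrable representations and any number of impurities. The degenerate states lie below a finite-size gap whose lower bound does not depend on the number of impurities. The width of a screening cloud can serve as a second co-ordinate, so the impurities can be braided within a single one-dimensional channel. We prove that the Berry holonomy approaches the Knizhnik-Zamolodchikov monodromy.

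**OUTLINE**

I. The Fusion Hypothesis and Kondo Anyons
 A) Introduction
 B) Results

II. Completing the Square at Finite Cut-off
 A) The Hamiltonian
 B) Algebra of the Shifted Currents
 C) Exact Zero Modes

III. The Gap
 A) A Positivity Identity
 B) Well-Separated Impurities
 C) Gap and Groundstate Degeneracy

IV. Finite-Size Spectrum and Impurity Entropy
 A) Conformal Towers
 B) Impurity Entropy

V. Braiding
 A) Knizhnik-Zamolodchikov and Berry Connections
 B) Screening
 C) Holonomy

## I. The Fusion Hypothesis and Kondo Anyons

### A. Introduction

A spin $s$ coupled antiferromagnetically to $k>2s$ channels of electrons is overscreened, and the low temperature state is not a Fermi liquid. Only the spin current couples to the impurity. On a ring of length $2l$, in units of $\pi v_F/l$, the spin part of the Hamiltonian is

$$H=L_0+\lambda\sum_n \vec J_n\cdot\vec S .\tag{1.1}$$

Affleck and Ludwig [1,2] observed that at $\lambda_c=2/(k+2)$ this is formally the free Hamiltonian of the shifted currents $\vec J_n+\vec S$. They proposed that the fixed point spectrum is obtained from the free one by fusion with spin $s$.

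The formal shift does not establish this. It needs a cut-off, which spoils the current algebra, and it does not say which conformal towers occur. Support for the hypothesis comes from the numerical renormalization group [3], the Bethe ansatz [4], the quantization of Wilson loops [5] and the ODE/IM correspondence [6]. Recent work on related defect flows derives the endpoints from functional relations, under assumptions on the asymptotics [7].

What happens when many impurities sit along one chiral channel? Lopes, Affleck and Sela [8] proposed a multi-fusion ansatz, in which each impurity carries an anyon. They checked it in solvable one- and two-channel cases. It has since been tested at large $k$ and numerically, and applied to symplectic models [9]. Ref. [8] also noted that these anyons, being bound to impurities on a line, cannot be braided. Komijani and Bolech [10] recently obtained braiding in the Majorana case, $k=2$, using a Y-junction of compactified chains. Exact wave-functions of conformal field theory type are known for certain impurity models with inverse-square interactions [11].

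### B. Results

We keep the coupling at $\lambda_c$ and give each impurity an exponential cut-off. The group is any compact simple group $G$. The impurities may be in any integrable representations, which for $SU(2)$ means $s\le k/2$. We prove four statements.

1. At any cut-off there are exact eigenstates with precisely the primary energies and multiplicities of the multi-fusion rule (Sec. II).
2. For well-separated impurities, these states lie below a gap which is bounded independently of the number of impurities (Sec. III).
3. As the cut-offs are removed, every level converges to the fused spectrum, with the correct multiplicity. For overscreened spins the partition function also converges, giving the Affleck-Ludwig entropy (Sec. IV).
4. An impurity with a wide screening cloud can be carried past one with a narrow cloud without closing the gap. The Berry holonomy is the braid matrix of the conformal blocks times a known phase, with an explicit error bound (Sec. V). For $k=3$ this gives Fibonacci braiding.

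The main tool is a Nakano identity which Teleman [12] used to compute Lie algebra cohomology, also with points far apart in the hyperbolic metric. We derive the case that we need, since explicit constants matter. To our knowledge its connection with the Kondo Hamiltonian is new, as are the uniform gap, the convergence theorem and the holonomy formula.

All four statements concern the coupling $\lambda_c$. We do not prove that a weak bare coupling flows to this point, and we do not treat underscreening.

## II. Completing the Square at Finite Cut-off

### A. The Hamiltonian

Normalize the invariant form on the Lie algebra $\mathfrak g$ so that the highest root has $(\theta,\theta)=2$. In an orthonormal basis $f^{acd}f^{bcd}=2h\,\delta^{ab}$, where $h$ is the dual Coxeter number. Repeated adjoint indices are summed. With $\kappa=k+h$,

$$[J^a_m,J^b_n]=if^{abc}J^c_{m+n}+km\,\delta^{ab}\delta_{m,-n},\qquad
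\kappa L_0=\tfrac12J_0\cdot J_0+\sum_{n\ge1}J_{-n}\cdot J_n .\tag{2.1}$$

The representation $V_\nu$ has Casimir $c_\nu=(\nu,\nu+2\rho)$, and we put $\Delta_\nu=c_\nu/2\kappa$. It is integrable if $(\nu,\theta)\le k$. It then labels a conformal tower $\mathcal H_\nu$ with lowest energy $\Delta_\nu$. For $SU(2)$, $h=2$, $(\nu,\theta)$ is twice the spin, and the generators are $\sqrt2$ times the usual spin operators.

The fermion Fock space is a finite sum of towers $\mathcal H_\mu$, each glued to charge and flavour states which the interaction does not touch. We therefore fix $\mu$ and work in

$$\mathcal H=\mathcal H_\mu\otimes V_{\sigma_1}\otimes\cdots\otimes V_{\sigma_N},$$

with all $\sigma_i$ integrable. Impurity $i$ has generators $S_i^a$, angular position $x_i$ and angular width $\xi_i>0$. The Kondo Hamiltonian is

$$H=L_0+\frac1\kappa\sum_{i=1}^N\sum_{n\in\mathbb Z}e^{-\xi_i|n|-inx_i}\,J_n\cdot S_i .\tag{2.2}$$

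For $SU(2)$ this is Eq. (1.1) at $\lambda_c$, with each contact interaction broadened into a Lorentzian.

Combine position and width into a point of the unit disc, $z_i=e^{-\xi_i+ix_i}$. We assume these points are distinct. Define

$$A^a_n=J^a_n+\sum_iz_i^nS^a_i,\qquad A^a_{-n}=(A^a_n)^\dagger\qquad(n\ge0).\tag{2.3}$$

Completing the square gives

$$K\equiv\frac1\kappa\Big[\tfrac12A_0\cdot A_0+\sum_{n\ge1}A_{-n}\cdot A_n\Big]
=H+\frac1{2\kappa}\sum_{i,j}\frac{1-|z_iz_j|^2}{|1-z_i\bar z_j|^2}\,S_i\cdot S_j .\tag{2.4}$$

The terms with $i=j$ are constants, so for one impurity $K$ and $H$ are equivalent. The other terms form a direct exchange which measures the overlap of two form factors. At fixed distinct positions it is $O(\xi_i+\xi_j)$ in norm. We work with $K$.

We shall also need

$$\Box=\sum_{n\ge1}\frac1nA_{-n}\cdot A_n ,\tag{2.5}$$

and its value $\Box_0\le\kappa L_0$ without impurities.

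These operators are well defined. Let $J^a(u)=\sum_{n\ge1}u_nJ^a_n$ and $\|u\|^2=\sum n|u_n|^2$. For each fixed $a$,

$$\|J^a(u)\Psi\|^2\le\|u\|^2\langle\Psi,\Box_0\Psi\rangle,\qquad [J^a(u),J^a(u)^\dagger]=k\|u\|^2 .$$

So the terms linear in $J$ are infinitesimally bounded relative to $L_0$ in $K$, and relative to $\Box_0$ in $\Box$. By the Kato-Rellich theorem, $K$ is self-adjoint on the domain of $L_0$ and has discrete spectrum. Vectors with finitely many $L_0$-levels form a core for both $K$ and $\Box$. We verify identities on this core, where all mode sums converge geometrically.

### B. Algebra of the Shifted Currents

The advantage of an exponential cut-off is that $z^mz^n=z^{m+n}$. Hence the non-negative modes close exactly:

$$[A^a_m,A^b_n]=if^{abc}A^c_{m+n}\qquad(m,n\ge0).\tag{2.6}$$

The cut-off appears only in the mixed commutator. For $m,n\ge1$,

$$[A^a_m,A^b_{-n}]=if^{abc}A^c_{m-n}+km\,\delta^{ab}\delta_{mn}+\sum_iM_{mn}(z_i)\,C_i^{ab}.\tag{2.7}$$

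Here $C_i^{ab}=-if^{abc}S^c_i$, and $M(z)$ is the Hermitian matrix with

$$M_{mn}(z)=z^{m-n}(1-|z|^{2n})\qquad(m\ge n).$$

From $1-|z|^{2n}\le n(1-|z|^2)$ we get

$$\sum_n|M_{mn}(z)|^2\le2m^3(1-|z|^2).\tag{2.8}$$

Now commute $A^a_m$ with $\kappa K$. The terms containing a negative mode cancel in pairs. What remains is $kmA^a_m$, the $M$ terms, and

$$\tfrac i2f^{abc}\sum_{n=1}^m\big(A^c_{m-n}A^b_n+A^c_nA^b_{m-n}\big)=hm\,A^a_m ,$$

where Eq. (2.6) was used. Thus

$$[A^a_m,K]=mA^a_m+Y^a_m,\qquad Y_m^a=\frac1\kappa\sum_{i,n}M_{mn}(z_i)\,C_i^{ab}A^b_n .\tag{2.9}$$

### C. Exact Zero Modes

Let $\mathcal Z$ be the space of states annihilated by all $A_n$ with $n\ge1$. By Eq. (2.6) it is invariant under the total charge $A_0$. By Eq. (2.4), a state of $\mathcal Z$ in the representation $\nu$ has $K=\Delta_\nu$ exactly. How many such multiplets are there?

Introduce an auxiliary spin $S_0$ in $V_\nu^*$, placed at $z_0=0$. The multiplets of type $\nu$ correspond to vectors $\Psi\in\mathcal H\otimes V_\nu^*$ obeying

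$$\Big(J^a_m+\sum_{i=0}^Nz_i^mS^a_i\Big)\Psi=0\qquad(m\ge0),\tag{2.10}$$

with $0^0=1$. Call this space $\mathcal C_\nu$.

We use the following standard theorem [13]. Suppose that the points are distinct and all the weights are integrable. Then the solutions of Eq. (2.10) which are formal series $\sum_n\Psi_n$ in the level $n$ are the conformal blocks on the sphere, with $\mu$ at infinity. Their number is

$$N_\nu=\text{multiplicity of }\nu\text{ in the level-}k\text{ fusion product }\mu\times\sigma_1\times\cdots\times\sigma_N .\tag{2.11}$$

It remains to show that these series are normalizable. Let $q=\max|z_i|<1$. Eq. (2.10) gives $J_m\Psi_n=-\sum_iz_i^mS_i\Psi_{n-m}$. Inserting this in the Sugawara formula (2.1),

$$\kappa(\Delta_\mu+n)\|\Psi_n\|^2\le c\sum_{m=0}^nq^{2m}\|\Psi_{n-m}\|^2 ,$$

with $c$ independent of $n$. The partial sums $t_n$ of $q^{-2n}\|\Psi_n\|^2$ therefore obey $t_n\le t_{n-1}/(1-c/\kappa n)$ for large $n$. They grow at most polynomially, so $\|\Psi_n\|$ decays exponentially.

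We conclude: *at any cut-off, and for every integrable $\nu$, the space $\mathcal Z$ contains exactly $N_\nu$ multiplets of type $\nu$, each with energy $\Delta_\nu$.*

For one impurity these states have $\langle S\cdot J_n\rangle=-c_\sigma z^n$ for $n\ge1$. The screening cloud is thus a Lorentzian of width $\xi$.

## III. The Gap

We must now exclude other low-lying states. We do so by bounding $\Box$, whose kernel is $\mathcal Z$.

### A. A Positivity Identity

Fix an integrable $\nu$ and let $\Psi$ be a $G$-invariant vector of $\mathcal H\otimes V^*_\nu$. In this subsection we include $S_0$ in $A_0$, so that $A_0\Psi=0$. Since $M_{mn}(0)=\delta_{mn}$, Eq. (2.7) remains true provided that the sum starts at $i=0$.

For $m,n\ge1$ define

$$\omega^a_m=A^a_m\Psi,\qquad W^{ab}_{mn}=A^a_m\omega^b_n,\qquad F^{ab}_{mn}=if^{abc}\omega^c_{m+n},\qquad T^{ab}_{mn}=W^{ab}_{mn}-\frac n{m+n}F^{ab}_{mn}.$$

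Eq. (2.6) says that $W^{ab}_{mn}-W^{ba}_{nm}=F^{ab}_{mn}$. Hence, under $(m,a)\leftrightarrow(n,b)$, $F$ is odd and $T$ is even. Moving one creation operator through gives

$$\|\Box\Psi\|^2=\sum_{m,n}\frac1{mn}\Big\{\langle W^{ba}_{nm},W^{ab}_{mn}\rangle+\langle\omega^a_m,[A^a_m,A^b_{-n}]\,\omega^b_n\rangle\Big\}.\tag{3.1}$$

We evaluate the pieces in turn, summing adjoint indices inside norms and scalar products. The first term is

$$\sum_{m,n}\frac1{mn}\Big\{\|T_{mn}\|^2+\frac{n-m}{m+n}\,{\rm Re}\langle T_{mn},F_{mn}\rangle-\frac{mn}{(m+n)^2}\|F_{mn}\|^2\Big\}.\tag{3.2}$$

Next take the term $if^{abc}A^c_{m-n}$ of the commutator. For $m>n$, renaming $m-n$ as $m$, it gives

$$\sum_{m,n}\frac{\langle F_{mn},W_{mn}\rangle}{n(m+n)} .$$

The range $m<n$ gives the complex conjugate. Their sum is

$$\sum_{m,n}\frac1{mn}\Big\{\frac{2m}{m+n}\,{\rm Re}\langle T_{mn},F_{mn}\rangle+\frac{2mn}{(m+n)^2}\|F_{mn}\|^2\Big\}.\tag{3.3}$$

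The cross terms in Eqs. (3.2) and (3.3) add to $\sum{\rm Re}\langle T_{mn},F_{mn}\rangle/mn$, which vanishes by symmetry. Since $\|F_{mn}\|^2=2h\|\omega_{m+n}\|^2$, the $F$ terms add to

$$\sum_m\frac{2h(m-1)}{m^2}\|\omega_m\|^2 .$$

For $m=n$ we use $A_0^c\omega^b_m=if^{cbd}\omega^d_m$. The first two terms of Eq. (2.7) then give

$$\sum_m\frac{km+2h}{m^2}\|\omega_m\|^2 .$$

Put $\eta_m=\omega_m/m$ and $D_{mn}=m\,\delta_{mn}$, so that $\langle\eta,D\eta\rangle=\langle\Psi,\Box\Psi\rangle$. Collecting terms, we have the degree-one case of Teleman's identity:

$$\|\Box\Psi\|^2=\sum_{m,n}\frac{\|T_{mn}\|^2}{mn}+(k+2h)\langle\eta,D\eta\rangle+\sum_{i=0}^N\langle\eta,M(z_i)\otimes C_i\,\eta\rangle .\tag{3.4}$$

The operator $C_i$ is the exchange coupling between the adjoint representation and $V_{\sigma_i}$, where $\sigma_0=\nu^*$. The highest weights in their tensor product have the form $\sigma_i+\alpha$, with $\alpha$ a root or zero. On such a component

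$$C_i=\tfrac12(\alpha,\alpha)+(\alpha,\sigma_i+\rho)-h\ \ge\ -(\theta,\sigma_i+\rho)-h\ \ge\ -(k+2h-1),\tag{3.5}$$

because $(\theta,\rho)=h-1$. This is where integrability of the impurities enters the estimate.

### B. Well-Separated Impurities

Define

$$r(z,w)=\Big|\frac{z-w}{1-z\bar w}\Big|,\qquad r_{ij}=r(z_i,z_j),\qquad \frac1{\cosh\epsilon}=\min_{0\le i\le N}\ \prod_{j\ne i}r_{ij},\tag{3.6}$$

where $j$ also runs from $0$ to $N$. In terms of the hyperbolic distance $d_{ij}$ in the disc, $r_{ij}=\tanh(d_{ij}/2)$. Two narrow clouds are hyperbolically distant if they are far apart compared with their widths. They are also distant if their widths are very different, even at the same position.

We claim that, for any $N$,

$$M(z_i)\ge0,\qquad \sum_{i=0}^NM(z_i)\le(1+4\epsilon)D .\tag{3.7}$$

For a finite sequence of numbers $\eta_m$, put $\phi(w)=\sum\bar\eta_mw^m$. Then $\langle\eta,M(z)\eta\rangle$ is the Poisson integral of $|\phi|^2$ at $z$, minus $|\phi(z)|^2$. Green's formula gives

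$$\langle\eta,M(z)\eta\rangle=\frac1\pi\int|\phi'(w)|^2\ln\frac1{r(z,w)^2}\,d^2w,\qquad
\langle\eta,D\eta\rangle=\frac1\pi\int|\phi'(w)|^2d^2w .\tag{3.8}$$

This proves positivity. For the upper bound we follow Hoffman's treatment of Blaschke products [14].

Let $R=e^{-\epsilon}$ and $\delta=1/\cosh\epsilon=2R/(1+R^2)$. The discs $U_i=\{w: r(z_i,w)<R\}$ are disjoint, because $r_{ij}\ge\delta$. The product $\prod_{j\ne i}r(z_j,w)$ is the modulus of a holomorphic function bounded by 1, and it is at least $\delta$ at $w=z_i$. By the Schwarz-Pick lemma, on the closure of $U_i$,

$$\prod_{j\ne i}r(z_j,w)\ \ge\ \frac{\delta-R}{1-\delta R}=R .$$

The full product is therefore at least $R^2$ on the boundary of each $U_i$. By the minimum principle it is at least $R^2$ everywhere outside the discs. So the total logarithmic weight in Eq. (3.8) is at most $4\epsilon$ outside the discs. Inside $U_i$, the points $j\neq i$ contribute at most $2\epsilon$.

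For the remaining term in $U_i$, move $z_i$ to the origin by a Möbius map, which preserves $|\phi'|^2d^2w$. Different powers of $w$ are then orthogonal. The mean of $\ln r^{-2}$ over $[0,R]$ with weight $r^{2n-1}dr$ is $2\epsilon+1/n\le1+2\epsilon$. Adding the two contributions proves Eq. (3.7).

### C. Gap and Groundstate Degeneracy

We call the impurities *well separated* if

$$\epsilon\le\frac1{8(k+2h)} .\tag{3.9}$$

Eqs. (3.4), (3.5) and (3.7) then give

$$\|\Box\Psi\|^2\ge[1-4\epsilon(k+2h-1)]\,\langle\Psi,\Box\Psi\rangle\ge\tfrac12\langle\Psi,\Box\Psi\rangle .$$

This holds on a core. So in any integrable sector $\nu$, the operator $\Box$ has no spectrum between $0$ and $1/2$.

To treat the other sectors, return to $\mathcal H$, with $A_0$ as in Eq. (2.3). Let $E_{\pm\theta}$ be the root generators, normalized by $(E_\theta,E_{-\theta})=1$ and $[E_\theta,E_{-\theta}]=\theta$. Then

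$$[A_n(E_{-\theta}),A_n(E_{-\theta})^\dagger]=kn-A_0(\theta)+\sum_i(1-|z_i|^{2n})S_i(\theta).$$

We have $S_i(\theta)\le k$, and $\sum_{i\ge1}(1-|z_i|^2)\le2\sum\xi_i\le2\epsilon$. Take the expectation value in a highest weight vector of type $\nu$. Since $A_{-n}\cdot A_n$ commutes with $G$, we obtain throughout the sector $\nu$

$$A_{-n}\cdot A_n\ \ge\ (\nu,\theta)-kn(1+2\epsilon).\tag{3.10}$$

If $\nu$ is not integrable, the case $n=1$ gives $\Box\ge1-2k\epsilon>1/2$.

Let $P_{\mathcal Z}$ be the projector onto $\mathcal Z$. We have shown that

$$\Box\ \ge\ \tfrac12(1-P_{\mathcal Z}),\tag{3.11}$$

and that $\mathcal Z$ contains only integrable $\nu$. In the sector $\nu$, Eq. (2.4) gives $K-\Delta_\nu\ge\Box/\kappa$. Hence:

*For well-separated impurities, the lowest states of an integrable sector $\nu$ with $N_\nu>0$ are the $N_\nu$ exactly degenerate multiplets of energy $\Delta_\nu$. The gap above them is at least $1/2\kappa$, whatever the number of impurities.*

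As an example, take $N$ equally spaced impurities of width $\xi$. The product in Eq. (3.6) equals $e^{-N\xi}$ for $i=0$. For $i\ge1$ it equals $e^{-\xi}N\sinh\xi/\sinh N\xi$, which is no smaller. So Eq. (3.9) only requires a small, fixed ratio of width to spacing.

For spin-1/2 impurities, with $\mu=\nu=0$ and $N$ even, the number of zero-energy groundstates is

$$\frac2{k+2}\sum_{p=1}^{k+1}\sin^2\frac{\pi p}{k+2}\,\Big(2\cos\frac{\pi p}{k+2}\Big)^N .\tag{3.12}$$

For $k=3$ this is $1,2,5,13,\dots$ The non-integer degeneracy $g=2\cos[\pi/(k+2)]$ of Ref. [1] is thus the growth rate of an exact degeneracy, at a finite cut-off.

## IV. Finite-Size Spectrum and Impurity Entropy

In this section $N$ and the representations are fixed. We consider any sequence of configurations with $\epsilon\to0$. All widths then tend to zero.

### A. Conformal Towers

The fused spectrum is that of $L_0$ on

$$\mathcal H_\infty=\bigoplus_\nu\mathbb C^{N_\nu}\otimes\mathcal H_\nu .\tag{4.1}$$

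Identify the primary states of $\mathcal H_\infty$ with $\mathcal Z$ by a $G$-equivariant isometry. Consider a word $\tau=J^{a_1}_{-n_1}\cdots J^{a_p}_{-n_p}v$, where $v$ is a primary state of type $\nu$. Its energy is $E_\tau=\Delta_\nu+\sum n_j$. Let $\tilde\tau\in\mathcal H$ be the same word with each $J$ replaced by $A$.

*Every fused level occurs.* The commutator of $A_n$ with $S_i$ is a bounded multiple of $S_i$. By normal ordering, any fixed product of $A$'s and $S$'s therefore has bounded matrix elements between unit vectors of $\mathcal Z$.

When a product of $A$'s is normal ordered, each departure from the Kac-Moody algebra carries a factor $M_{mn}(z_i)$, which tends to zero. So its matrix elements in $\mathcal Z$ tend to those of the same product of $J$'s.

If $n$ exceeds the level of $\tau$, then $A_n\tilde\tau$ consists entirely of such $M$ terms. By Eq. (2.8), the sum of $\|A_n\tilde\tau\|^2$ over these $n$ tends to zero. Comparing Eqs. (2.1) and (2.4), we get

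$$\langle\tilde\tau,\tilde\tau'\rangle\to\langle\tau,\tau'\rangle,\qquad
\langle\tilde\tau,K\tilde\tau'\rangle\to E_\tau\langle\tau,\tau'\rangle .\tag{4.2}$$

By the min-max principle, the $p$-th eigenvalue of $K$ is at most the $p$-th fused level plus $o(1)$.

*No other level occurs.* Let $\Pi_E$ be the spectral projector for $K\le E$. We have $\|A_m\Pi_E\|^2\le\kappa E$. Eq. (2.8) gives $\|Y_m\Pi_E\|\to0$.

For $E'>E-m$, put $X=(1-\Pi_{E'})A^a_m\Pi_E$. By Eq. (2.9),

$$X=-\int_0^\infty dt\;e^{-tK}(1-\Pi_{E'})\,Y^a_m\,\Pi_E\,e^{t(K-m)} ,$$

as one checks between eigenvectors of $K$. Therefore

$$\|(1-\Pi_{E'})A^a_m\Pi_E\|\le\frac{\|Y^a_m\Pi_E\|}{E'-E+m}\to0 .\tag{4.3}$$

This has two consequences.

(i) If $E<E_\tau$, then $\Pi_E\tilde\tau\to0$. This is exact for primary states. For $\tau=J_{-m}\tau'$, choose $E'$ with $E-m<E'<E_{\tau'}$. The adjoint of Eq. (4.3) gives

$$\Pi_E\tilde\tau=\Pi_EA_{-m}\Pi_{E'}\tilde\tau'+o(1),$$

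and we use induction on the length of the word.

(ii) If $\Psi=\Pi_E\Psi$ is a bounded sequence with $\langle\tilde\tau,\Psi\rangle\to0$ for every word, then $\Psi\to0$. This is trivial for $E<0$. Suppose that it holds at $E-1/2$.

By Eq. (4.3), $A_m\Psi=\Pi_{E-1/2}A_m\Psi+o(1)$. This vector is also asymptotically orthogonal to every word, since $A_{-m}\tilde\tau$ is again a word. So $A_m\Psi\to0$ for each $m$. The gap inequality (3.11) now gives, for any $L$,

$$\|(1-P_{\mathcal Z})\Psi\|^2\le2\sum_{m\le L}\|A_m\Psi\|^2+\frac{2\kappa E}L\|\Psi\|^2 .$$

Letting $L\to\infty$ after $\epsilon\to0$, the left side tends to zero. Also $P_{\mathcal Z}\Psi\to0$ by hypothesis. This proves (ii).

Finally, choose words forming a basis of the fused states with energy at most $E$. Suppose that, along a subsequence, the rank of $\Pi_E$ exceeds their number. Then there is a unit vector $\Psi=\Pi_E\Psi$ orthogonal to all the corresponding $\tilde\tau$. By Eq. (4.2) it is asymptotically orthogonal to every word with $E_\tau\le E$. By (i) the same is true for the remaining words. This contradicts (ii).

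We have proved the multi-fusion rule: *as $\epsilon\to0$, every eigenvalue of $K$ converges to the corresponding level of Eq. (4.1), counted with multiplicity.*

At fixed distinct positions the direct exchange in Eq. (2.4) vanishes in this limit. The statement therefore holds also for the pure Kondo Hamiltonian $H$, after subtracting a constant. For $N=1$ and $G=SU(2)$ it is the fusion rule of Ref. [1].

### B. Impurity Entropy

To pass from the levels to $Z(\beta)={\rm tr}\,e^{-\beta K}$, we need control of the high energy states. In this subsection we assume that $C_i\ge1-\kappa$ for $i\ge1$. For $SU(2)$ the lowest eigenvalue of $C_i$ is $-2(s_i+1)$, so this is exactly the overscreening condition $s_i<k/2$.

Eqs. (3.7) and (3.9) then give

$$D+\frac1\kappa\sum_{i\ge1}M(z_i)\otimes C_i\ \ge\ \frac D{2\kappa}.\tag{4.4}$$

Let $y_{ma}=\langle A^a_{-m}A^a_m\rangle$ be a thermal average, with no sum on $a$. By Eq. (2.7), $\langle A^a_mA^a_{-m}\rangle=y_{ma}+km$. Jensen's inequality in the eigenbasis of $K$ gives the energy-entropy inequality [15]:

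$$\beta\,\langle A^a_{-m}[A^a_m,K]\rangle\ \le\ y_{ma}\ln\Big(1+\frac{km}{y_{ma}}\Big)\ \le\ t\,y_{ma}+km\,e^{-t}.$$

The last step holds for any $t\ge0$, by $\ln u\le t-1+ue^{-t}$. Choose $t=\beta m/4\kappa$, sum over $m$ and $a$, and use Eqs. (2.9) and (4.4):

$$\frac\beta{4\kappa}\sum_{m,a}m\,y_{ma}\ \le\ k\,\dim\mathfrak g\sum_mm\,e^{-\beta m/4\kappa}.\tag{4.5}$$

Summing Eq. (3.10) over $n\le(\nu,\theta)/2k$ shows that

$$A_0\cdot A_0\le c\,\Big(1+\sum_{n\ge1} A_{-n}\cdot A_n\Big),$$

with $c$ depending only on $G$ and $k$. Hence $\langle K\rangle\le E_\beta$, uniformly in the cut-offs.

At least half of the Gibbs weight then lies below $2E_\beta$. So $Z(\beta)\le2\,{\rm rank}\,\Pi_{2E_\beta}$, which is bounded by Sec. IV A. The states above $E$ contribute at most $e^{-\beta E/2}Z(\beta/2)$ to $Z(\beta)$. Therefore

$$Z(\beta)\to\sum_\nu N_\nu\,\chi_\nu(\beta),\qquad\chi_\nu={\rm tr}_{\mathcal H_\nu}e^{-\beta L_0}.$$

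As $\beta\to0$, the ratio $\chi_\nu/\chi_0$ tends to the quantum dimension $d_\nu$. Quantum dimensions are multiplicative under fusion. Thus

$$\lim_{\beta\to0}\ \lim_{\epsilon\to0}\ \frac{Z(\beta)}{\chi_\mu(\beta)}=\prod_{i=1}^Nd_{\sigma_i},\qquad
d_s=\frac{\sin[\pi(2s+1)/(k+2)]}{\sin[\pi/(k+2)]}\quad\text{for }SU(2).\tag{4.6}$$

Each impurity contributes the entropy $\ln d_{\sigma_i}$. As in Ref. [1], the scaling limit is taken first.

## V. Braiding

Although the impurities live on a ring, the parameters $z_i$ move in a disc. They can therefore be braided.

Fix an integrable $\nu$ with $N_\nu>0$, and let $P$ project onto $\mathcal C_\nu$. Within this sector $\Delta_\nu$ is an isolated eigenvalue of constant multiplicity. Also $K$ depends smoothly on the $z_i$, on a fixed domain. So $P$ is smooth. By the adiabatic theorem [16], slow evolution is parallel transport with the Berry connection $\nabla^B=P\,d$, apart from the dynamical phase.

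In this section $j$ runs from $0$ to $N$, and $\partial_i=\partial/\partial z_i$.

### A. Knizhnik-Zamolodchikov and Berry Connections

We first recall the standard flat connection on conformal blocks [13,17], in the form that we need. For $i\ge1$ put

$$X_i=\frac1\kappa\Big[\sum_{j\ne i}\frac{S_i\cdot S_j}{z_i-z_j}-\sum_{n\ge1}z_i^{n-1}S_i\cdot J_{-n}\Big].\tag{5.1}$$

For a polynomial $u(t)$, write $A^a(u)=J^a(u)+\sum_ju(z_j)S_j^a$, where $J^a(t^n)=J^a_n$. Let $\hat A$ be the same expression with the term $j=i$ omitted. Then $\kappa X_i=-S_i\cdot\hat A(v)$, where $v=1/(t-z_i)$ is expanded in powers of $1/t$.

With the polynomial $w=(u-u(z_i))\,v$, the commutation relations give

$$[A^b(u),S_i\cdot\hat A(v)]=if^{bac}S^a_i\hat A^c(w)+k\,u'(z_i)S^b_i .$$

On $\mathcal C_\nu$ we have $\hat A^c(w)=-u'(z_i)S_i^c$. Also $if^{bac}S_i^aS_i^c=-hS_i^b$. Hence

$$A^b(u)X_i\Psi=-u'(z_i)S^b_i\Psi .$$

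Differentiating Eq. (2.10) shows that $A^b(u)\,\partial_i\Psi$ has the same value. So

$$\nabla^{KZ}=d-\sum_iX_i\,dz_i$$

preserves $\mathcal C_\nu$.

The level-zero component $\Psi_0$ determines $\Psi$. Indeed, if $\Psi_0=0$, the lowest non-zero component of $\Psi$ would be a second primary state inside $\mathcal H_\mu$. For a parallel section, $\Psi_0$ obeys the Knizhnik-Zamolodchikov equation

$$\kappa\,\partial_i\Psi_0=\sum_{j\ne i}\frac{S_i\cdot S_j}{z_i-z_j}\,\Psi_0 .$$

Thus $\nabla^{KZ}$ is flat, and its monodromy is the usual braiding of conformal blocks.

The difference between the two connections is $\sum_iPX_iP\,dz_i$, and we can compute it exactly. Substitute $J_{-n}=A_{-n}-\sum_j\bar z_j^nS_j$ into Eq. (5.1), place $A_{-n}$ on the left, and use $PA_{-n}=0$. The series becomes geometric, and

$$\frac1{z_i-z_j}+\frac{\bar z_j}{1-z_i\bar z_j}=\partial_i\ln r_{ij}^2 .$$

We obtain

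$$\nabla^B=\nabla^{KZ}+\alpha+\Theta,\tag{5.2}$$

$$\alpha=\sum_{i\ge1}\frac{2\Delta_{\sigma_i}\,\bar z_i\,dz_i}{1-|z_i|^2},\qquad
\Theta=\frac1\kappa\sum_{i\ge1}\sum_{j\ne i}P\,S_i\cdot S_j\,P\ \partial_i\ln r^2_{ij}\ dz_i .\tag{5.3}$$

The form $\alpha$ is a scalar. Around a closed path,

$$\oint\alpha=i\sum_i\Delta_{\sigma_i}\mathcal A_i ,$$

where $\mathcal A_i$ is the signed hyperbolic area enclosed by $z_i$, for curvature $-1$. Any failure of the braiding to be topological, beyond this phase, is due to $\Theta$. It is controlled by the correlations between impurity spins.

### B. Screening

We bound these correlations by an operator version of the McBryan-Spencer argument [18]. For $i\ne j$ define

$$b=\sum_{n\ge1}\frac{\bar z_i^n-\bar z_j^n}n\,A_n(\theta),\qquad O=S_i(E_\theta)\,S_j(E_{-\theta}),$$

$$\Lambda=\sum_{n\ge1}\frac{|z_i^n-z_j^n|^2}n=-\ln(1-r_{ij}^2).$$

The operator $b$ involves only one Cartan direction. Hence, exactly,

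$$[b,b^\dagger]=2k\Lambda,\qquad[b,O]=2\Lambda\,O .$$

Let $\Psi,\Psi'\in\mathcal C_\nu$ be unit vectors. Both are annihilated by $b$. The vectors $(b^\dagger)^n\Psi'$ are therefore orthogonal, with squared norms $n!\,(2k\Lambda)^n$. Their overlaps with $O\Psi$ are $(2\Lambda)^n\langle\Psi',O\Psi\rangle$. Bessel's inequality gives

$$\|O\|^2\ \ge\ e^{2\Lambda/k}\,|\langle\Psi',O\Psi\rangle|^2 .$$

Since $\Psi$ and $\Psi'$ are $G$-invariant, $\langle\Psi',S_i\cdot S_j\Psi\rangle=\dim\mathfrak g\,\langle\Psi',O\Psi\rangle$. The $SU(2)$ subgroup belonging to $\theta$ acts with spins at most $k/2$, so $\|O\|\le(k+1)^2/4$. Thus

$$\|P\,S_i\cdot S_j\,P\|\ \le\ c_0\,(1-r_{ij}^2)^{1/k},\qquad c_0=\tfrac14(k+1)^2\dim\mathfrak g .\tag{5.4}$$

### C. Holonomy

Let $ds_i=2|dz_i|/(1-|z_i|^2)$ be hyperbolic arc length. Then

$$|\partial_i\ln r_{ij}^2|\,|dz_i|=\frac{1-r_{ij}^2}{2r_{ij}}\,ds_i .$$

Along any path, Eq. (5.4) therefore gives

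$$\int\|\Theta\|\ \le\ \mathcal W\equiv\frac{c_0}{2\kappa}\sum_{i\ge1}\sum_{j\ne i}\int\frac{(1-r_{ij}^2)^{1+1/k}}{r_{ij}}\,ds_i .\tag{5.5}$$

Let $U_B$ and $U_{KZ}$ be the two parallel transports. By Eq. (5.2), the operator $Q=U_B^{-1}e^{-\int\alpha}U_{KZ}$ obeys

$$dQ=(U_B^{-1}\Theta U_B)\,Q .$$

Since $U_B$ is unitary, integrating this equation proves the following result. *For every path of distinct points in the punctured disc,*

$$\big\|U_B^{-1}\,e^{-\int\alpha}\,U_{KZ}-1\big\|\ \le\ e^{\mathcal W}-1 .\tag{5.6}$$

The integrand of Eq. (5.5) decays as $e^{-(1+1/k)d_{ij}}$, while a hyperbolic circle of radius $d$ has length of order $e^d$. So the non-topological error from encircling an impurity at distance $d$ is $O(e^{-d/k})$.

Every braid can be carried out with a small error. Start from fixed distinct positions and a common width $\xi$. To exchange two neighbours:

1. Widen one of them to $\sqrt\xi$.
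2. Carry it past the other.
3. Narrow it back to $\xi$.
4. Slide both to the original pair of positions.

Widening the other impurity instead gives the inverse exchange. For identical impurities the path is closed by permuting the two factors $V_\sigma$.

Throughout this process $1-r_{ij}^2=O(\sqrt\xi)$. So Eq. (3.9) holds for small $\xi$, and the gap stays above $1/2\kappa$.

The terms $j=0$ contribute $O(\xi^{1/2k})$ to $\mathcal W$. For $j\ge1$, the stationary impurity is narrow, and

$$|\partial_i\ln r^2_{ij}|\le\frac{2\xi}{|z_i-z_j|^2}.$$

These terms contribute $O(\sqrt\xi)$.

Hence: *for any fixed braid, the adiabatic holonomy equals the Knizhnik-Zamolodchikov monodromy times the phase $e^{-\oint\alpha}$, up to an error $O(\xi^{1/2k})$.*

For spin-1/2 impurities and $\mu=0$, this monodromy is the Jones representation of the braid group [17]. When $k=3$, or $k\ge5$ with $k\ne8$, and $N\ge3$, its image is dense in the projective unitary group of each fusion space [19]. The three-channel model thus supports a universal set of braiding gates on a single chiral channel.

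The gap which protects these operations is a finite-size gap, at least $\pi v_F/2\kappa l$ in physical units. The exact degeneracy during a braid uses the direct exchange in Eq. (2.4), which is not negligible while two clouds overlap. Extending these results to a finite range of couplings around $\lambda_c$ would require a separate stability argument, which we have not given.

## References

1. I. Affleck, Acta Phys. Polon. B **26**, 1869 (1995), arXiv:cond-mat/9512099.
2. I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **352**, 849 (1991); **360**, 641 (1991); Phys. Rev. Lett. **67**, 161 (1991).
3. I. Affleck, A. W. W. Ludwig, H.-B. Pang and D. L. Cox, Phys. Rev. B **45**, 7918 (1992).
4. N. Andrei and C. Destri, Phys. Rev. Lett. **52**, 364 (1984); A. M. Tsvelick, J. Phys. C **18**, 159 (1985).
5. C. Bachas and M. Gaberdiel, JHEP **11** (2004) 065; A. Alekseev and S. Monnier, JHEP **08** (2007) 039.
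6. D. Gaiotto, J. H. Lee and J. Wu, *Integrable Kondo problems*, arXiv:2003.06694.
7. F. Ambrosino, A. Konechny, I. Runkel and G. M. T. Watts, *Infrared fixed points of defect flows from fusion relations*, arXiv:2612.32298.
8. P. L. S. Lopes, I. Affleck and E. Sela, Phys. Rev. B **101**, 085141 (2020).
9. D. Gabay, C. Han, P. L. S. Lopes, I. Affleck and E. Sela, Phys. Rev. B **105**, 035151 (2022); M. Lotem, E. Sela and M. Goldstein, Phys. Rev. Lett. **129**, 227703 (2022); T. Ren, E. J. König and A. M. Tsvelik, Phys. Rev. B **109**, 075145 (2024).
10. Y. Komijani and C. J. Bolech, *Coherent manipulation of Kondo Majoranas in two-channel Kondo setups*, arXiv:2606.10259.
11. H.-H. Tu and Y.-H. Wu, arXiv:1804.06488; see also *Quantum impurity models from conformal field theory*, arXiv:1906.03464.
12. C. Teleman, *Lie algebra cohomology and the fusion rules*, Commun. Math. Phys. **173**, 265 (1995).
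13. A. Tsuchiya, K. Ueno and Y. Yamada, Adv. Stud. Pure Math. **19**, 459 (1989); A. Beauville, *Conformal blocks, fusion rules and the Verlinde formula*, Israel Math. Conf. Proc. **9**, 75 (1996).
14. K. Hoffman, Ann. Math. **86**, 74 (1967).
15. M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).
16. T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
17. V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B **247**, 83 (1984); A. Tsuchiya and Y. Kanie, Adv. Stud. Pure Math. **16**, 297 (1988).
18. O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
19. M. H. Freedman, M. J. Larsen and Z. Wang, Commun. Math. Phys. **228**, 177 (2002).
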